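\documentclass[prl,twocolumn,floatfix,bibnotes]{revtex4-1}

\usepackage{physics}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\amm}{a_{\text{-\,-}}}
\newcommand{\auu}{a_{\uparrow\uparrow}}
\newcommand{\add}{a_{\downarrow\downarrow}}
\newcommand{\aud}{a_{\uparrow\downarrow}}
\newcommand{\aho}{a_{\mathrm{ho}}}
\newcommand{\Ot}{\tilde{\Omega}}

\begin{document}

\title{Stability and binding threshold of dressed-state bright solitons \\ at arbitrary Rabi coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nodeless bright solitons of a coherently-coupled Bose-Einstein condensate with repulsive intra-state and attractive inter-state interactions, without assuming strong coupling. In one-dimensional mean-field theory they exist if and only if $\aud^2>\auu\add$, and then form a single family at every detuning. We find a sharp condition, satisfied by $^{39}$K, under which all solitons with dressed scattering length $\amm\leq0$ are stable ground states. For $\amm\geq0$, stable solitons exist above a critical atom number, which we enclose between explicit bounds about $10\%$ apart and obtain exactly at the zero crossing. Finally, we prove that stable solitons with $\amm>0$ also exist in a three-dimensional waveguide.
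\end{abstract}

\maketitle

Bright solitons arise when attraction compensates dispersion, a balance that can be adjusted in atomic Bose-Einstein condensates (BECs) \cite{Khaykovich2002, Strecker2002}. In mixtures, an attraction acting only between different components is enough to bind them \cite{Perez2005, Adhikari2005}. A coherent coupling provides further control, since the scattering length $\amm$ of the lower dressed state depends on its composition \cite{Search2001}. Sanz \emph{et al.} used this effect in $^{39}$K and observed dressed-state solitons for $\amm<0$ \cite{Sanz2022}. They worked at strong coupling, where the spin is nearly rigid, and pointed out a small additional three-body attraction. Later experiments showed that this attraction can collapse a gas with $\amm>0$ \cite{Hammond2022} and that it saturates at high density \cite{Eid2025}. These works leave open which solitons exist away from strong coupling, and which are stable. Truncating at three-body order is not sufficient: for $\amm\geq0$ the resulting one-dimensional equation has only unstable solitons \cite{Weinstein1983, Ohta1995}. Existence theorems are available for linearly coupled non-linear Schr\"odinger systems \cite{Perera2016, Yun2021}, and uniqueness theorems for certain cooperative ones \cite{Lopes2009, An2018}, but we know of no stability classification for the detuned mixture.

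In this Letter, we address these questions for the full two-component Gross-Pitaevskii equation (GPE), at any Rabi frequency and without assuming that the spin follows the density. We show that the sign of $\amm$ does not decide whether stable solitons exist. It decides whether they need a minimum atom number, which we compute. For mixtures such as $^{39}$K, it also decides whether the whole soliton family is stable. The key step is to write the spin density as a function of the cumulative atom number, which turns the stability problem into a sum of squares. We then extend the existence of stable solitons with $\amm>0$ to three dimensions. All results are analytical.

We consider atoms of mass $m$ in a waveguide of radial frequency $\omega_r$ and oscillator length $\aho=\sqrt{\hbar/m\omega_r}$, with $\auu,\add>0>\aud$. The coupling has Rabi frequency $\Omega>0$ and detuning $\delta$, and we set $\Ot=\sqrt{\Omega^2+\delta^2}$ and $P=\delta/\Ot=\cos\phi_0$. With a suitable phase convention, the dressed states are $\ket{-}=\cos\frac{\phi_0}{2}\ket{\uparrow}+\sin\frac{\phi_0}{2}\ket{\downarrow}$ and $\ket{+}=\cos\frac{\phi_0}{2}\ket{\downarrow}-\sin\frac{\phi_0}{2}\ket{\uparrow}$. In units $\hbar=2m=1$, the one-dimensional GPE derives from the energy
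\begin{equation}
E=T+E_R+E_I=\int\Big(|\psi'|^2+\psi^\dagger K\psi+\tfrac12Q\Big)dx,
\label{energy}
\end{equation}
measured from the lower dressed level. Here $K=\Ot\ket{+}\!\bra{+}$ has off-diagonal elements $-\Omega/2$, and
\begin{equation*}
Q=\alpha|\psi_\uparrow|^4+\gamma|\psi_\downarrow|^4-2\beta|\psi_\uparrow|^2|\psi_\downarrow|^2,
\end{equation*}
with $(\alpha,\gamma,\beta)=2\omega_r(\auu,\add,|\aud|)$. We write $n=|\psi|^2$ for the density, $N$ for the atom number, $\cos\phi$ for the local polarization, and $\eta=\phi-\phi_0$. Then $\psi^\dagger K\psi\geq n\Ot\sin^2(\eta/2)$, with equality when the components are in phase. Moreover $Q=n^2g(\phi)$, where $g=2\omega_ra$ and
\begin{equation}
a(\phi)=a_*+\tfrac14\bar a\,(\cos\phi-\cos\phi_*)^2 .
\end{equation}
The parameters are $\bar a=\auu+\add-2\aud$, $a_*=(\auu\add-\aud^2)/\bar a$ and $\cos\phi_*=(\add-\auu)/\bar a$. The dressed scattering length is $\amm=a(\phi_0)$. We abbreviate $g_0=g(\phi_0)$ and $g_*=g(\phi_*)$, and denote positive constants by $c$ and $C$. Stability always means non-linear orbital stability in the energy norm, up to translations and a global phase.

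One further combination of scattering lengths will be important,
\begin{equation}
h(\phi)=g+g_{\phi\phi}=\tfrac34(\alpha+\gamma+2\beta)\sin^2\phi-\beta .
\end{equation}
We always have $h(\phi_*)=3(\alpha+\beta)(\gamma+\beta)/(\alpha+\gamma+2\beta)-\beta>0$. Hence $h\geq0$ on the whole arc between $\phi_0$ and $\phi_*$ as soon as $h_0=h(\phi_0)\geq0$, that is,
\begin{equation}
3(1-P^2)(\auu+\add-2\aud)\geq4|\aud| .
\label{cond}
\end{equation}
If in addition $\amm\leq0$, then on this arc
\begin{equation}
B\equiv g_\phi\sin\eta-g\cos\eta=-g_0+\!\int_0^\eta\! h(\phi_0+t)\sin t\,dt\geq0 .
\label{B}
\end{equation}
For $\phi_*\neq\phi_0$ the inequality is strict at $\phi_*$, where $B=-g_*\cos\eta$. Since $g_*<0$, the arc is then shorter than $\pi/2$.

We first determine the nodeless solitons $\psi=e^{i\nu t}U(x)$, where $U=(u,v)$ has positive components and vanishes at infinity. Our result is the following.

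(I) \emph{If $\aud^2\leq\auu\add$, there is no localized stationary state. Otherwise there is exactly one nodeless soliton, up to translation, for all $\Omega>0$, $\delta$ and $\nu>0$. It depends analytically on $\nu$, is stable where $dN/d\nu>0$, and is unstable where $dN/d\nu<0$.}

The stationary equation and its first integral read
\begin{gather}
-U''+(\nu+K)U+\tfrac14\nabla Q(U)=0,\label{stat}\\
|U'|^2=\nu n+U\cdot KU+\tfrac12Q .\label{first}
\end{gather}
Integrating Eq.~\eqref{first}, and Eq.~\eqref{stat} multiplied by $U$, gives
\begin{equation}
E_I=-2T,\quad E=E_R-T,\quad \nu N=-E-E_I .
\label{virial}
\end{equation}
The same identities hold for complex states. They exclude localized states if $Q\geq0$, so we assume $a_*<0$ from now on. Every nodeless soliton is even about some point, taken as $x=0$. Both components of $\Phi=-U'$ are positive for $x>0$, and so are those of $\Phi'(0)$ \cite{NoteSymmetry}. The spin angle obeys
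\begin{equation}
(n\phi')'=n\Ot\sin\eta+n^2g_\phi .
\label{angle}
\end{equation}
On a maximal interval where $\phi>\max(\phi_0,\phi_*)$, the function $n\phi'$ would increase strictly from a non-negative to a non-positive value. This is impossible, and the same holds below $\min(\phi_0,\phi_*)$. Thus $\phi$ stays on the arc between $\phi_0$ and $\phi_*$.

To count the solitons we combine an oscillation argument with continuation, following the strategy of Refs.~\cite{Lopes2009, An2018}. Let $L$ be the linearization of Eq.~\eqref{stat}. Its off-diagonal entry is $-\Gamma$, with $\Gamma=\Omega/2+2\beta uv>0$, and $L\Phi=0$. Suppose that $w$ is an even or odd zero mode that is not a multiple of $\Phi$. For $x>0$ write $w=(p\Phi_1,q\Phi_2)$. The Wronskian of $w$ and $\Phi$ vanishes, so
\begin{equation*}
J\equiv\Phi_1^2p'=-\Phi_2^2q',\qquad J'=\Gamma\Phi_1\Phi_2(p-q).
\end{equation*}
It follows that
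\begin{equation*}
[J(p-q)]'=\Gamma\Phi_1\Phi_2(p-q)^2+J^2(\Phi_1^{-2}+\Phi_2^{-2})>0 .
\end{equation*}
If $J(p-q)$ ever became positive, $J^2$ would grow from then on, whereas $J\to0$ at infinity. Hence $J(p-q)<0$ throughout. This excludes odd modes, for which $J(p-q)\to0$ at the origin.

For an even mode, choose the sign of $w$ such that $p>q$. Then $p$ decreases and $q$ increases, so a constant $b$ separates them, and $w-b\Phi$ has the sign pattern $(+,-)$. Now take $W=(k_1u,-k_2v)$, with $k_{1,2}>0$ chosen such that $W(0)\cdot\Phi'(0)=0$. By Eq.~\eqref{stat},
\begin{equation*}
LW=\begin{pmatrix}k_1(\tfrac12\Omega v+2\alpha u^3)+k_2\Gamma v\\[2pt]-k_2(\tfrac12\Omega u+2\gamma v^3)-k_1\Gamma u\end{pmatrix},
\end{equation*}
which has the same sign pattern. Integration by parts then gives the contradiction
\begin{equation*}
0<\int_0^\infty(w-b\Phi)\cdot LW\,dx=b\,W(0)\cdot\Phi'(0)=0 .
\end{equation*}
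The kernel of $L$ is therefore spanned by $U'$.

By the implicit function theorem, each soliton continues uniquely and analytically in $\nu$ and $\phi_0$. Solitons can neither escape nor lose positivity when $\phi_0$ varies at fixed $\nu$ and $\Ot$ \cite{NoteCompactness}, so their number is constant. For $\phi_0=\phi_*$ the spin is uniform and the only solution is $n=(2\nu/|g_*|)\,\mathrm{sech}^2(\sqrt\nu x)$, which proves existence and uniqueness. At this point $L$ splits into $-\partial_x^2+\nu+3g_*n$ and the positive operator $-\partial_x^2+\nu+\Ot+h(\phi_*)n$. It has exactly one negative eigenvalue, and this persists because the dimension of the kernel never changes. Imaginary perturbations $i(pu,qv)$ have the quadratic form $\int[u^2p'^2+v^2q'^2+\frac12\Omega uv(p-q)^2]$, which vanishes only for a global phase. Under these spectral conditions, a positive slope $dN/d\nu$ implies stability and a negative slope implies instability \cite{Vakhitov1973, Weinstein1986, Grillakis1987}. This completes (I). We also note that $2\nu/|g_*|\leq n(0)\leq\sqrt{NT}$ and $T\leq|g_*|n(0)N/4$, so $N^2\geq8\nu/g_*^2$ and $N(\nu)$ is unbounded.

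Next, we ask how many atoms are needed for binding. Let $N_c$ be the infimum of the atom numbers for which some state has $E<0$, and define the length
\begin{equation}
\ell=\sup_{\phi\neq\phi_0}\frac{-a(\phi)}{|\sin[(\phi-\phi_0)/2]|}.
\end{equation}
It depends only on $P$ and the scattering lengths, and is infinite exactly when $\amm<0$.

(II) \emph{At every detuning and for every $N>N_c$, the ground states exist and are stable nodeless solitons. The threshold satisfies}
\begin{equation}
\frac{\pi}{\sqrt2}\,\frac{\aho}{\ell}\sqrt{\frac{\Ot}{\omega_r}}\;\leq N_c\leq\;\sqrt6\,\frac{\aho}{\ell}\sqrt{\frac{\Ot}{\omega_r}} .
\label{bounds}
\end{equation}
\emph{If $\amm=0$ and Eq.~\eqref{cond} holds, the lower bound is attained and $N_c$ equals}
\begin{equation}
N_0=\frac{\pi\aho\sqrt{\Ot/8\omega_r}}{\sqrt{(1-P^2)(\aud^2-\auu\add)}} .
\label{N0}
\end{equation}

We use a local form of the concentration-compactness argument \cite{Cazenave1982, Bellazzini2017}, which we call the binding principle. Fix $N$ and $0<\tau\leq\infty$, and consider states with at most $N$ atoms and $T\leq\tau$. Suppose that (a) those with $T=\tau$ have $E\geq0$, and (b) at least one has $E<0$. Then $E$ attains its infimum over states with $N$ atoms and $T<\tau$, and the set of minimizers is stable \cite{NoteBinding}. For $\tau=\infty$, condition (a) is empty and we obtain ground states.

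Replacing the components of a minimizer by their moduli does not raise $T$ or $E$. The result solves Eq.~\eqref{stat}, with $\nu>0$ by Eq.~\eqref{virial}, and is positive by the maximum principle. Equality of the energies then forces the original phases to be constant and equal. The frequencies of the minimizers lie in a compact subset of $(0,\infty)$, where the non-constant analytic function $N(\nu)$ takes each value finitely often. There are thus finitely many minimizers up to symmetries, and each is stable.

For the lower bound, set $\Lambda=2\omega_r\ell$. Completing a square gives
\begin{equation*}
n\Ot\sin^2\frac\eta2+\frac12n^2g\geq-\frac{\Lambda^2n^3}{16\Ot}.
\end{equation*}
We combine this with the sharp inequality \cite{Nagy1941}
\begin{equation}
\int n^3dx\leq\frac{4N^2}{\pi^2}\int(\partial_x\sqrt n)^2dx\leq\frac{4N^2}{\pi^2}\,T,
\label{nagy}
\end{equation}
whose first step is saturated by $n\propto\mathrm{sech}\,x$. It yields $E\geq0$ for $N\leq2\pi\sqrt{\Ot}/\Lambda$. For the upper bound, take the scalar soliton with a uniform angle $\phi$ such that $g(\phi)<0$. Its energy is $N\Ot\sin^2(\eta/2)-g^2N^3/48$, which is negative for some $\phi$ when $N>4\sqrt{3\Ot}/\Lambda$. These two estimates are Eq.~\eqref{bounds}.

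At a zero crossing, let $g_1=g_\phi(\phi_0)$, so that $g_1^2=(1-P^2)(\beta^2-\alpha\gamma)$ and $N_0=\pi\sqrt{\Ot}/|g_1|$. Since $\partial_\eta(g/\sin\eta)=B/\sin^2\eta$, Eq.~\eqref{B} gives $-g\leq|g_1\sin\eta|\leq2|g_1\sin(\eta/2)|$ on the arc. Beyond $\phi_*$ the ratio defining $\ell$ is smaller than at $\phi_*$, and on the other side of $\phi_0$ it is negative. Hence $\Lambda=2|g_1|$ and $N_c\geq N_0$. Conversely, the state with $n=(\epsilon N/\pi)\,\mathrm{sech}(\epsilon x)$ and $\eta=-g_1n/\Ot$ has
\begin{equation}
E=\frac{N\epsilon^2}{8}\Big(1-\frac{N^2}{N_0^2}\Big)+\frac{h_0g_1^2}{4\Ot^2}\int n^4dx+O(\epsilon^4).
\label{trial}
\end{equation}
The second term is of order $\epsilon^3$, so $E<0$ for $N>N_0$ and small $\epsilon$. This proves (II). The first term contains the three-body coupling of Ref.~\cite{Hammond2022}, and $N_0$ is the critical norm of the corresponding quintic equation. In that equation the energy is unbounded below for $N>N_0$, whereas here saturation produces stable solitons.

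Having established stable ground states, we turn to the stability of the entire family.

(III) \emph{If $\amm\leq0$ and Eq.~\eqref{cond} holds, then $dN/d\nu>0$ for all $\nu$ and $\Omega$. Every nodeless soliton is stable, has $N>N_c$, and is the unique ground state at its atom number. Neither hypothesis can be dropped. For $\amm>0$ the family always contains unstable solitons. If Eq.~\eqref{cond} fails at a zero crossing, then at nearby detunings with $\amm<0$ the family contains unstable solitons, as well as two stable ones of equal $N$.}

We introduce the cumulative atom number $s=\int_{-\infty}^xn\,dx'\in(0,N)$ and denote $d/ds$ by a dot. Let $z=\braket{-}{U}+i\braket{+}{U}=\sqrt n\,e^{i\eta/2}$, and let $S=X+iY=z^2$ be the spin density in the dressed basis. This is the Levi-Civita map of celestial mechanics \cite{LeviCivita1920}. We have $\dot S=2z'/\bar z$ and $\ddot S=2(\bar zz''-|z'|^2)/(n\bar z^2)$. Regarding $S$ as a vector in the plane, Eqs.~\eqref{stat} and \eqref{first} become
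\begin{equation}
\begin{gathered}
\ddot S=\nabla V,\qquad|\dot S|^2-2V=4\nu,\\
V=\Ot(1-\cos\eta)+n\,g(\phi_0+\eta),
\end{gathered}
\label{newton}
\end{equation}
where $(n,\eta)$ are the polar coordinates of $S$. The frequency $\nu$ now enters only as a constant of motion. The component $X=n\cos\eta$ is positive, because the arc is shorter than $\pi/2$, and it obeys
\begin{equation}
-\ddot X=\Ot\sin^2\eta/n+B .
\label{X}
\end{equation}

Suppose that $dN/d\nu=0$ for some $\nu$, and let $Z=\partial_\nu S$ at fixed $s$. Then $\ddot Z=HZ$, where $H$ is the Hessian of $V$. In the radial and tangential directions its entries are
\begin{equation*}
H_{rr}=0,\quad H_{rt}=-\frac{\Ot\sin\eta}{n^2},\quad H_{tt}=\frac{\Ot\cos\eta}{n^2}+\frac hn .
\end{equation*}
Using Eq.~\eqref{X}, we obtain the identity
\begin{align}
&\frac{d}{ds}\Big(Z\cdot\dot Z-\frac{\dot X}{X}|Z|^2\Big)=\Big|\dot Z-\frac{\dot X}{X}Z\Big|^2+\frac{hZ_t^2}{n}+\frac{B|Z|^2}{n\cos\eta}\nonumber\\
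&\quad+\frac{\Ot}{n^2\cos\eta}\Big[(Z_r\sin\eta-Z_t\cos\eta)^2+Z_t^2\sin^2\eta\Big].
\label{squares}
\end{align}
Every term on the right is non-negative. The expression differentiated on the left vanishes at $s=0$ and, because $dN/d\nu=0$, also at $s=N$ \cite{NoteDecay}. All terms must therefore vanish, and $Z=0$ wherever $\eta\neq0$. If $\eta$ is identically zero, then $B=-g_0>0$ because $E_I<0$, and again $Z=0$. In either case $Z$ vanishes on an interval, hence everywhere. This contradicts the derivative of $|\dot S|^2-2V=4\nu$ with respect to $\nu$. The slope never vanishes, and it is positive because $N(\nu)\to\infty$.

To identify these solitons as ground states, we multiply Eq.~\eqref{angle} by $\tan(\eta/2)$ and integrate. With $B\geq0$ and $g\leq0$ on the arc, we find
\begin{equation*}
2E_R\leq-\!\int\! n^2g_\phi\tan\frac\eta2\,dx\leq\!\int\!\frac{n^2|g|\cos\eta}{1+\cos\eta}\,dx\leq2T .
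\end{equation*}
The last step is strict unless $\eta\equiv0$, in which case $E_R=0$. Thus $E=E_R-T<0$ and $N>N_c$. By (II) a ground state with this atom number belongs to the family, and by monotonicity it is the soliton under consideration.

For $\amm>0$, suppose instead that $dN/d\nu\geq0$ everywhere. Then $L\geq0$ on the functions orthogonal to $U$ \cite{Weinstein1985}. At the center, Eq.~\eqref{first} requires $g<0$, which keeps $|\eta(0)|$ and hence $n(0)$ away from zero. Since $N$ and $n(0)$ stay bounded as $\nu\to0$ \cite{NoteCompactness}, a sequence of solitons converges locally to a non-zero square-integrable solution $U_0$ with $\nu=0$. Its projection $f=\braket{-}{U_0}\geq c|U_0|$ obeys $|f''|\leq Cf^3$. Therefore $|f'|\leq Cf^2$, and $f\geq c/x$ for $x\geq1$. Because $\int U_0\cdot LU_0=4E_I<0$, the quadratic form of $L$ is negative on a compactly supported truncation of $U_0$. A bump of unit height in state $\ket{-}$, spread over $[R,2R]$, has overlap at least $c$ with $U_0$, while its quadratic form tends to zero as $R\to\infty$. Subtracting a bounded multiple of it gives a negative direction orthogonal to $U_0$. After a small adjustment of the multiple, the same holds for $U$ at small $\nu$, which is a contradiction.

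Now let $h_0<0$ at a zero crossing. By Eq.~\eqref{trial}, some $N<N_0$ has a negative ground-state energy. On the other hand, $g\geq-2|g_1\sin(\eta/2)|-C\sin^2(\eta/2)$, so the last two terms of the integrand in Eq.~\eqref{energy} are at least $-g_1^2n^3/(4\Ot-2Cn)$ at low density. With $n\leq\sqrt{NT}$ and Eq.~\eqref{nagy}, this gives $E\geq cT$ for all states with at most $N$ atoms and $T\leq\tau$, if $\tau$ is small. A small change of detuning shifts all these energies, and that of the ground state, by at most $N\|\Delta K\|$. On the side $\amm<0$, broad states in $\ket{-}$ have negative energy. The binding principle then gives a stable soliton with $T<\tau$ and energy at least $-N\|\Delta K\|$, which lies above the ground state. By (I) the two solitons have different $\nu$, so $dN/d\nu<0$ somewhere between them. This completes (III).

The detunings with $\amm\leq0$ lie between the zero crossings
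\begin{equation}
P_\pm=\Big(\add-\auu\pm2\sqrt{\aud^2-\auu\add}\Big)\Big/\bar a .
\end{equation}
Consequently, all solitons with $\amm\leq0$ are stable if and only if Eq.~\eqref{cond} holds at both $P_+$ and $P_-$. For $^{39}$K at $56$ G, Ref.~\cite{Sanz2022} gives $(\auu,\add,\aud)=(35.1,57.9,-53.5)\,a_0$, with $a_0$ the Bohr radius. Then $P_+\approx0.40$ and $P_-\approx-0.17$, while Eq.~\eqref{cond} holds for $|P|\leq0.80$. In this mixture the whole family is stable exactly when $\amm\leq0$, at any Rabi frequency.

Finally, we release the transverse profile, which Eq.~\eqref{energy} keeps fixed for both components. This is necessary when $\Ot\gtrsim\omega_r$, as in the experiments. In the three-dimensional GPE, $T$ still denotes the axial kinetic energy. The operator $K$ is replaced by $A=K-\nabla_\perp^2+\omega_r^2\rho^2/4-\omega_r\geq0$, and $E_I=(\sigma/2)\int Q\,d^3r$ with $\sigma=2\pi\aho^2$. The energy is now unbounded below, so we look for local minimizers.

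(IV) \emph{In the three-dimensional waveguide, a stable set of negative-energy solitons exists at any detuning if}
\begin{equation}
\sqrt6\,\frac{\aho}{\ell}\sqrt{\frac{\Ot}{\omega_r}}<N\leq0.35\,\frac{\aho}{|a_*|}.
\label{window}
\end{equation}
\emph{For any $\Ot/\omega_r$, consider also a zero crossing where Eq.~\eqref{cond} is strict, and define}
\begin{equation}
N_w=N_0\Bigg(\sum_{j=0}^\infty\frac{4^{-j}\,\Ot}{\Ot+2j\omega_r}\Bigg)^{-1/2}.
\label{Nw}
\end{equation}
\emph{There is $\tau>0$ such that no state with $T\leq\tau$ and $N\leq N_w$ has negative energy. For each $N$ slightly above $N_w$, a stable set of negative-energy solitons with $T<\tau$ exists on an interval of detunings around the crossing, which includes values with $\amm>0$.}

In each transverse plane we apply the sharp inequality $\int f^4\leq(2/N_T)\int f^2\int|\nabla_\perp f|^2$ to $f=\sqrt n$, where $N_T\approx11.70$ is the Townes number \cite{Weinstein1983}. The line density is at most $\sqrt{NT}$, so $E_I\geq-y\|\nabla_\perp\psi\|^2$ with $y=8\pi|a_*|\sqrt{NT}/N_T$. For $y<1$ this gives
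\begin{align}
E&\geq T+(1-y)\langle\psi,A\psi\rangle-y\omega_rN,\label{coercive}\\
E&\geq T-\omega_rN\big(1-\sqrt{1-y}\big).\label{barrier}
\end{align}
The first bound makes the binding principle applicable. For $\tau=2\omega_rN/3$, the upper limit in Eq.~\eqref{window} ensures $y<8/9$, and the second bound gives condition (a). For (b), we multiply the uniform-spin trial state of (II) by the transverse ground state $\chi(\rho)$. Its energy is unchanged, and $T\leq\omega_rN(Na_*/\aho)^2/6<\tau$. This proves the first claim.

For the second, take a state with at most $N_w$ atoms and small $T=\epsilon^2$. We show that $E\geq c\epsilon^3$, and may assume $E\leq\epsilon^2$. Write $\psi=\zeta\ket{-}+w$, where $\zeta=f(x)\chi(\rho)$ and $w$ is orthogonal to $\chi\ket{-}$ at each $x$. Let $\kappa^2=\langle w,Aw\rangle$, which is $O(\epsilon)$ by Eq.~\eqref{coercive}. Since $A$ is gapped on such $w$, we have $\|w\|+\|\nabla_\perp w\|\leq C\kappa$. The inequalities above also give $|\zeta|^2\leq C\epsilon$ and $\int|w|^4\leq C\epsilon\kappa^3$. Expanding $Q$ with $g_0=0$, we obtain
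\begin{equation*}
E=\epsilon^2+\kappa^2+2\,\mathrm{Re}\langle F,w\rangle+\frac\sigma2\int Q_2(w)+O(\epsilon\kappa^{5/2}).
\end{equation*}
Here $F=\frac12\sigma g_1|\zeta|^2\zeta\ket{+}$ has norm $O(\epsilon)$, and the remainder comes from $\int(|\zeta||w|^3+|w|^4)$. The quadratic form $Q_2$ is bounded by $C|\zeta|^2|w|^2$. It equals $2h_0|\zeta|^2|w|^2$ when $w$ is a real multiple of $\zeta\ket{+}$. The assumption $E\leq\epsilon^2$ now improves our estimate to $\kappa=O(\epsilon)$.

We complete the square around $w_0=-A^{-1}F$, which is pointwise a real multiple of $\zeta\ket{+}$. Replacing $Q_2(w)$ by $Q_2(w_0)$ costs at most $C\epsilon^2\|w-w_0\|$. The square $\langle w-w_0,A(w-w_0)\rangle$ absorbs this up to $O(\epsilon^4)$, and therefore
\begin{equation}
E\geq\epsilon^2-\langle F,A^{-1}F\rangle+c\,h_0\int|f|^8dx-C\epsilon^{7/2}.
\label{lower3d}
\end{equation}
The radial modes $\chi_j=L_j(\rho^2/\aho^2)\chi$, with $L_j$ the Laguerre polynomials, have excitation energies $2j\omega_r$. Their overlaps are $\sigma\langle\chi_j,\chi^3\rangle=2\int_0^\infty e^{-2t}L_j(t)dt=2^{-j}$, as for the three-body term induced by confinement \cite{Muryshev2002}. Hence
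\begin{equation*}
I\equiv\langle F,A^{-1}F\rangle=\frac{\pi^2}{4N_w^2}\int|f|^6dx\leq\epsilon^2
\end{equation*}
by Eq.~\eqref{nagy}. H\"older's inequality gives $\int|f|^8\geq cI^{3/2}$. Whether $I$ is below or above $\epsilon^2/2$, Eq.~\eqref{lower3d} yields $E\geq c\epsilon^3$.

Fix a small $\tau$, and let $N$ be slightly larger than $N_w$. With $t^2=N_w/N$ we have $E[\psi]=E[t\psi]/t^2+(1-t^2)E_I[\psi]$. Since Eq.~\eqref{coercive} bounds $E_I$ at bounded energy, the barrier at $T=\tau$ keeps a positive height, which is condition (a). For (b), take $\psi=\zeta\ket{-}+w_0$ with $f^2=(\epsilon N_1/\pi)\,\mathrm{sech}(\epsilon x)$ and $N_w<N_1<N$. It contains $N_1+O(\epsilon^2)$ atoms and has $E=N_1\epsilon^2(1-N_1^2/N_w^2)/8+O(\epsilon^3)<0$. Both conditions survive a small change of detuning, which proves (IV). The threshold $N_w$ tends to $N_0$ for $\Ot\ll\omega_r$ and to $\sqrt3N_0/2$ for $\Ot\gg\omega_r$. For the $^{39}$K mixture above, with $\omega_r/2\pi=188$ Hz and $\Omega/2\pi=8$ kHz, Eq.~\eqref{Nw} gives $N_w\approx5.6\times10^3$ at $P_+$.

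In conclusion, we have extended the theory of dressed-state bright solitons from strong coupling to all Rabi frequencies and detunings. We have found a sharp condition for their stability at $\amm\leq0$, and shown that stable solitons exist for $\amm>0$ above an explicit threshold, in both one and three dimensions. The results hold within mean-field theory without losses. Quantum fluctuations shift the two- and three-body couplings \cite{Lavoine2021, Tiengo2025} and must be included in a quantitative comparison with experiment. We have not determined the number of turning points of $N(\nu)$ for $\amm>0$, nor proved uniqueness in three dimensions. Future experiments could look for the onset of binding at a zero crossing, whose position scales as $\sqrt\Omega$ at strong coupling, and for soliton bistability in mixtures that violate Eq.~\eqref{cond} there.

\begin{thebibliography}{99}
\bibitem{NoteCompactness} Let $\nu$ be bounded, and let $\phi_0$ stay in a compact subset of $(0,\pi)$. Equation~\eqref{first} at $x=0$ gives $n(0)\geq2\nu/|g_*|$. If $n(0)$ diverged along a sequence, a limit $e$ of $U(0)/|U(0)|$ would satisfy $Q(e)=0$ by the same equation, and $\partial_iQ(e)\leq0$ because $U''(0)\leq0$. Euler's identity would give $e_i\partial_iQ(e)=0$ for both $i$, which requires $\alpha\gamma=\beta^2$. So $n(0)$ is bounded. At fixed $\nu>0$, any sequence of solitons therefore has a subsequence converging locally to a non-zero solution that is monotone for $x>0$. Its value at infinity is a constant solution of Eqs.~\eqref{stat} and \eqref{first}, hence zero. By monotonicity the tails are uniformly small. There $n''\geq\nu n$, so they decay uniformly exponentially and the convergence holds in $H^2$. The limit is positive by the maximum principle. Conversely, an even solution close to a soliton in $H^2$ is positive on a large interval and small outside it. Testing Eq.~\eqref{stat} with its negative part shows that it is non-negative, hence positive.
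\bibitem{NoteDecay} The projection $f=\braket{-}{U}\geq c\sqrt n$ obeys $f''=[\nu+O(n)]f$, so $\sqrt n=e^{-[\sqrt\nu+o(1)]|x|}$. Since $L\,\partial_\nu U=-U$, and $L$ tends to $-\partial_x^2+\nu+K$ with $K\geq0$, the comparison principle shows that $\partial_\nu U$ and its derivative are $O(n^{1/2-\epsilon})$ for every $\epsilon>0$. By Eq.~\eqref{newton}, $\dot S$ and $\partial_x\dot S=n\nabla V$ are bounded. At fixed $x$ we have $\partial_\nu s=O(n^{1-\epsilon})$ as $x\to-\infty$, and also as $x\to+\infty$ when $dN/d\nu=0$. Thus $Z=\partial_\nu S|_x-\dot S\,\partial_\nu s$ and $\partial_xZ$ are $O(n^{1-\epsilon})$. Since $X\geq cn$, both boundary terms are $O(n^{1-2\epsilon})$.
\end{thebibliography}

\end{document}
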